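\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\hZ}{\widehat Z}
\newcommand{\hA}{\widehat A}
\newcommand{\hF}{\widehat{\mathcal F}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Morse inequalities for coisotropic A-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

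\begin{abstract}
If coisotropic A-branes are objects of an enlarged Fukaya category, as Kapustin and Orlov proposed, then their intersections with Lagrangian submanifolds should obey a form of the Arnold conjecture. We formulate such a statement. A Maslov index divides the intersection into open pieces, and the number of intersection points of index $q$ is replaced by the volume of the $q$th piece with respect to the curvature of the brane.

We prove that these volumes satisfy strong Morse inequalities with Hamiltonian invariant Betti numbers in three settings: coisotropic lifts of closed transverse complex manifolds to cotangent bundles, linear branes on symplectic tori, and space-filling branes on K3 surfaces. In the first setting we construct a finite-dimensional Floer complex at each level. The resulting theorem contains both the Arnold conjecture for cotangent bundles and Demailly's holomorphic Morse inequalities. On a K3 surface, we obtain the Betti numbers on the whole Fukaya category by approximating the brane by Lagrangian surfaces.
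\end{abstract}

\maketitle

\section{Introduction}

Floer theory began with a statement about intersections: a Hamiltonian isotopy cannot reduce the number of transverse intersection points of two Lagrangian submanifolds below a homological bound. Kapustin--Orlov \cite{KO} argued that the Fukaya category has to be enlarged by \emph{coisotropic A-branes}. Such a brane $\cB$ is a coisotropic submanifold $M$ of $(X,\omega)$ with a line bundle whose curvature form $F$ makes $F+\ii\omega|_M$ transverse holomorphic symplectic.

Morphisms from a Lagrangian $L$ to $\cB$ have mostly been studied when $L$ is in a special position. Gukov--Witten \cite{GW} take $M=X$ and assume that $F|_L$ is symplectic. Leung--Yau--Ye \cite{LYY} classify the deformation quantizations of an admissible brane, and construct a module over one of them for certain $L\subset M$. A Hamiltonian isotopy destroys either position, whereas morphism spaces in the A-model should survive it.

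This paper treats Lagrangians in general position. We identify what plays the role of the generators of the Floer complex, and we prove the intersection inequalities that a Hamiltonian invariant theory would predict. The inequalities involve only $\omega$, $F$ and $L$, so they can be stated and tested without any reference to quantization.

\subsection{The main results}
Let $\dim X=2N$ and $\dim M=N+2n$. If a closed Lagrangian $L$ is transverse to $M$, then $L\cap M$ is a closed manifold of dimension $2n$. When $L$ and $\cB$ are graded, we attach an integer index to each point at which $F|_{L\cap M}$ is nondegenerate. Let $(L\cap M)_q$ be the open set of points of index $q$. The \emph{Morse numbers} of the pair are
\[
m_q(L,\cB):=\frac1{n!}\int_{(L\cap M)_q}|F^n|,\qquad q\in\mathbb Z .
\]
For $n=0$ they count the generators of the usual Floer complex. For finitely supported sequences $m=(m_q)$ and $b=(b_q)$ of nonnegative numbers, we write $m\succeq b$ if the \emph{strong Morse inequalities}
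\[
\sum_{j\le q}(-1)^{q-j}m_j\ \ge\ \sum_{j\le q}(-1)^{q-j}b_j
\]
hold for all $q$, with equality for large $q$. They imply $m_q\ge b_q$.

Our first result concerns cotangent bundles. Let $Z$ be a closed submanifold of a closed manifold $Q$. Suppose that $Z$ carries a transverse holomorphic structure of transverse complex dimension $n$ and a Hermitian transverse holomorphic line bundle $\cE$. These data define a brane on $T^*Q$, their \emph{coisotropic lift} (Subsection~\ref{ss:lifts}). Examples III and IV of \cite{LYY} are special cases. We assume nothing about the leaves, and no transverse invariant metric or measure is needed.

\begin{theorem}[$=$ Theorem \ref{thm:cot}]\label{thm:A}
Let $\cB$ be a coisotropic lift, and let $L\subset T^*Q$ be Hamiltonian isotopic to the zero section and transverse to $M$. Then there are finite-dimensional complexes $CF_k(L,\cB)$, $k\ge1$, such that
\[
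\dim CF_k^q(L,\cB)=k^n\,m_q(L,\cB)+o(k^n),\qquad H^q\bigl(CF_k(L,\cB)\bigr)\cong H^q(Z,\cE^k).
\]
In particular, for every $q$,
\[
\sum_{j\le q}(-1)^{q-j}\dim H^j(Z,\cE^k)\ \le\ k^n\sum_{j\le q}(-1)^{q-j}m_j(L,\cB)+o(k^n).
\]
\end{theorem}

Here $H^q(Z,\cE^k)$ is the cohomology of the sheaf of transverse holomorphic sections. For $Z=Q$, $n=0$ and $\cE$ trivial, this is the Arnold conjecture for cotangent bundles with complex coefficients \cite{Hof,LS}. If $Z=Q$ is a complex manifold and $L$ is the zero section, it is Demailly's theorem \cite{Dem}.

The other two results concern closed symplectic manifolds, namely tori and K3 surfaces, on which Kapustin--Orlov predicted non-Lagrangian branes.

\begin{theorem}[$=$ Theorem \ref{thm:tori}]\label{thm:B}
Let $\cB$ be a linear brane and $L$ a linear Lagrangian in a symplectic torus of any dimension. Suppose that $F|_{L\cap M}$ is symplectic, and normalize its index to be $0$. Then for every Hamiltonian diffeomorphism $\phi$ with $\phi(L)$ transverse to $M$,
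\[
m(\phi(L),\cB)\succeq m(L,\cB).
\]
In particular, the index $0$ part of $\phi(L)\cap M$ alone has at least the volume of $L\cap M$.
\end{theorem}

\begin{theorem}[$=$ Theorem \ref{thm:K3}]\label{thm:C}
Let $\cB$ be a space-filling brane on a symplectic manifold $(X,\omega)$ diffeomorphic to a K3 surface or to $\mathbb T^4$. Then there are nonnegative functions $b_q$ on isomorphism classes of objects of the derived Fukaya category, additive on direct sums and subadditive on exact triangles, such that
\[
m(L,\cB)\succeq b(L)
\]
for every closed graded Lagrangian $L$. In particular, the same sequence $b(L)$ bounds the Morse numbers of all Hamiltonian images of $L$.
\end{theorem}

These are symplectic statements. Section~\ref{s:examples} shows that the bounds fail for smooth isotopies.

\subsection{Relations to brane quantization and mirror symmetry}
The level $k$ plays the role of $1/\hbar$. Theorem~\ref{thm:A} says that the Floer complex has asymptotically one generator for each unit of symplectic volume of $(L\cap M,kF)$. If $F|_{L\cap M}$ is symplectic of constant index, the cohomology lies in one degree for large $k$, and its dimension is asymptotic to that volume. This is the behaviour which \cite{GW} predicts for a quantization. For trivial $\cE$ and $Z=Q$, the cohomology is the model $H^*(Q,\mathcal O)$ for $\operatorname{Hom}(Q,\cB)$ proposed in \cite{LXY,LYY}. Our comparison of two isotopic Lagrangians uses factors of size $e^{ck}$, so it cannot be carried out over $\C[[\hbar]]$.

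Other constructions of morphism spaces for coisotropic branes use a linear, toric or affine structure on the branes involved \cite{AZ,BG,CLLSY,Qin}. Several of them also produce compositions, which we do not. We make no claim to construct the enlarged Fukaya category, and the inequalities for an arbitrary brane on a closed manifold remain open. The integrality of $F$ is used in all three proofs. Without it, the inequalities would include the comparison of Morse integrals behind Demailly's transcendental conjecture; see \cite{LMMQ} for its present status.

\subsection{Relation to existing Morse inequalities}
The operator used for Theorem~\ref{thm:A} is Witten's deformed differential \cite{Wit} along the leaves and the Dolbeault operator across them. We analyse it by the heat kernel method of Bismut \cite{Bis}; see also \cite[Section 1.6]{MM}. Puchol's $G$-invariant inequalities \cite{Puc} also involve localization to a submanifold. Connes--Fack \cite{CF} prove leafwise Morse inequalities in the presence of a transverse measure. For flat fibrations, Bismut--Ma--Zhang \cite{BMZ} prove a vanishing theorem under a condition which, in our language, says that $M$ misses the zero section. Holomorphic Morse inequalities are also known for manifolds with boundary and for CR manifolds \cite{Ber,HM}. We do not know of earlier ones for general transverse complex manifolds, or for Lagrangians Hamiltonian isotopic to the zero section that are not graphs.

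On the symplectic side, we use the generating functions of Chaperon, Laudenbach and Sikorav \cite{Cha,LS,Sik}. Our index computation extends that of Viterbo \cite{Vit}. Gradings of coisotropic branes are due to Kapustin--Li \cite{KL}, and Li \cite{Li} describes their obstruction by the determinant of a unitary matrix. We combine this idea with Arnold's complex Lagrangian Grassmannian \cite{Arn}. The proof of Theorem~\ref{thm:C} uses peak sections and random sections in the manner of \cite{Don,SZ}, with the peak sections squeezed to fit the Lagrangian. The functions $b_q$ have the formal properties of the rank functions of \cite{CL}.

\subsection{Organization of this paper and notations}
Section~\ref{s:geometry} defines the index and the Morse numbers. Section~\ref{s:analysis} contains the analysis. Section~\ref{s:main} proves Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{s:K3} proves Theorem~\ref{thm:C} and depends only on Section~\ref{s:geometry}. Section~\ref{s:examples} gives examples. We use the following conventions:
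\begin{itemize}
\item Lagrangian submanifolds are closed and embedded.
\item The line bundle of a brane has curvature $-2\pi\ii F$, and $\Omega:=F+\ii\omega|_M$.
\item On $T^*Q$, $\omega=-d\lambda_{\mathrm{can}}$, where $\lambda_{\mathrm{can}}$ is the tautological form.
\item $\ind H$ is the number of negative eigenvalues of a Hermitian form $H$.
\item $C$ and $c$ denote positive constants independent of $k$.
\end{itemize}

\section{Geometry of intersections with a coisotropic A-brane}\label{s:geometry}

In Subsection~\ref{ss:herm} we observe that, after complexification, a coisotropic brane looks infinitesimally like a Lagrangian. Subsection~\ref{ss:index} uses this to define the index.

\subsection{Hermitian Lagrangian subspaces}\label{ss:herm}
A \emph{coisotropic A-brane} $\cB$ on $(X^{2N},\omega)$ is a coisotropic submanifold $M$, closed as a subset, with a Hermitian line bundle and a unitary connection, such that $A:=\ker\Omega\subset T_\C M$ is a subbundle satisfying
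\[
A+\overline A=T_\C M,\qquad A\cap\overline A=(TM)^{\perp_\omega}\otimes\C .
\]
This is equivalent to the definition in \cite{KO}; compare \cite[Section 5.1]{LYY}. The two conditions give $\operatorname{rank}A=N$. We write $\dim M=N+2n$. A Lagrangian with a flat line bundle is a brane with $A=T_\C M$.

Let $V$ be a real symplectic vector space of dimension $2N$. A complex subspace $\Lambda\subset V\otimes\C$ of dimension $N$ is \emph{Hermitian Lagrangian} if $\omega(a,\overline b)=0$ for all $a,b\in\Lambda$.

\begin{lemma}\label{lem:regular}
For every $x\in M$, the subspace $A_x$ is Hermitian Lagrangian. A Lagrangian subspace $\ell\subset T_xX$ satisfies $\ell_\C\cap A_x=0$ if and only if $F$ is nondegenerate on $\ell\cap T_xM$. In this case $\ell$ is transverse to $T_xM$.
\end{lemma}

\begin{proof}
For $a,b\in A_x$ we have $2\ii\omega(a,\overline b)=\Omega(a,\overline b)-\overline\Omega(a,\overline b)=0$. Put $W_0=\ell\cap T_xM$, and note that $\Omega=F$ on $W_0$. A vector of $\ell_\C\cap A_x$ lies in the kernel of $F$ on $W_0\otimes\C$, which proves one implication. Conversely, suppose $\ell_\C\oplus A_x=T_{\C,x}X$. Then $\ell$ is transverse to $T_xM$ and $(W_0\otimes\C)\oplus A_x=T_{\C,x}M$. The form $\Omega$ is nondegenerate on any complement of its kernel.
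\end{proof}

Choose a compatible complex structure and a unitary basis of $V$. This identifies $V$ with $\R^N\oplus\R^N$ so that $\omega((a,p),(a',p'))=p'\cdot a-p\cdot a'$. On a Hermitian Lagrangian $\Lambda$ one has $|a\pm\ii p|^2=|a|^2+|p|^2$. Hence
\[
\Lambda=\{(a,p)\in\C^N\oplus\C^N: a+\ii p=U(a-\ii p)\}
\]
for a unique unitary matrix $U=U(\Lambda)$. A change of unitary basis by $u$ replaces $U$ with $uUu^{T}$. The graph $p=Ha$ of a Hermitian matrix has $U=(1+\ii H)(1-\ii H)^{-1}$.

\subsection{Gradings and the index}\label{ss:index}
A \emph{phase} of $\Lambda$ is a real number $\theta$ with $\det U(\Lambda)=e^{2\pi\ii\theta}$. For the graph of $H$ we have the phase
\[
\theta(H):=\tfrac1\pi\tr\arctan H .
\]
Suppose that $\Lambda_0\cap\Lambda_1=0$. Then the eigenvalues of $U(\Lambda_0)U(\Lambda_1)^{-1}$ are $e^{2\pi\ii\alpha_j}$ with $0<\alpha_j<1$. Given phases $\theta_0,\theta_1$, define the \emph{index}
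\[
\mu(\Lambda_0,\Lambda_1):=\theta_1-\theta_0+\alpha_1+\dots+\alpha_N\in\mathbb Z .
\]
It is constant under continuous deformations of all the data that preserve transversality. For real Lagrangians it is the degree used in Floer cohomology \cite{Sei1}.

\begin{lemma}\label{lem:graphs}
Let $\Lambda_0,\Lambda_1$ be the graphs of Hermitian matrices $H_0,H_1$, with phases $\theta(H_0)+j_0$ and $\theta(H_1)+j_1$. If $H_0-H_1$ is invertible, then $\mu(\Lambda_0,\Lambda_1)=\ind(H_0-H_1)+j_1-j_0$.
\end{lemma}

\begin{proof}
The path $(H_0-tH_1,(1-t)H_1)$ reduces us to $H_1=0$. An eigenvalue $\lambda$ of $H_0$ then gives $\alpha=\frac1\pi\arctan\lambda$ if $\lambda>0$, and $\alpha=1+\frac1\pi\arctan\lambda$ if $\lambda<0$.
\end{proof}

A \emph{grading} of $X$ is a compatible almost complex structure together with a reduction of the unitary frame bundle to the group $\{u:(\det u)^2=1\}$. Then $\det U(A_x)$ is well defined, and a \emph{grading} of $\cB$ is a continuous choice of phase for $A_x$, $x\in M$. Gradings of Lagrangians are carried along isotopies, and a homotopy of the grading of $X$ changes no index. A space-filling brane determines a grading of $X$ by the condition $\det U(A_x)=1$, and for this grading we give the brane the phase $0$.

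\begin{definition}
Let $L$ and $\cB$ be graded, with $L$ transverse to $M$. Let $(L\cap M)_q$ be the set of points $x\in L\cap M$ at which $F|_{L\cap M}$ is nondegenerate and $\mu(T_{\C,x}L,A_x)=q$. The $q$th \emph{Morse number} is $m_q(L,\cB):=\frac1{n!}\int_{(L\cap M)_q}|F^n|$.
\end{definition}

The phases are bounded on the compact set $L\cap M$, so only finitely many indices occur.

\section{Spectral asymptotics on transverse complex manifolds}\label{s:analysis}

Subsection~\ref{ss:setting} states the analytic theorem. We localize the heat kernel in Subsection~\ref{ss:local}, compute its scaling limit in Subsection~\ref{ss:model}, and finish the proof in Subsection~\ref{ss:proof}.

\subsection{The critical manifold and the Levi form}\label{ss:setting}
Let $Z$ be a closed manifold with a \emph{transverse holomorphic structure}, that is, an involutive subbundle $A'\subset T_\C Z$ with $A'+\overline{A'}=T_\C Z$. Locally there are \emph{adapted coordinates} $(x,z)\in\R^l\times\C^n$ in which $A'$ is spanned by the $\partial/\partial x^i$ and the $\partial/\partial\overline z^j$. The $\partial/\partial x^i$ span a real foliation $\cF$. Let $\mathcal O$ be the sheaf of functions annihilated by $A'$. Let $\cE$ be a line bundle with transition functions in $\mathcal O$, equipped with a Hermitian metric. The elliptic complex $(\Gamma(\bigwedge^\bullet A'^*\otimes\cE^k),d_{A'})$ computes $H^*(Z,\cE^k)$; see \cite{GM}. For a local transverse holomorphic frame $\mathsf f$ of $\cE$, write $|\mathsf f|=e^{-2\pi\varphi}$. Replacing $\mathsf f$ by $e^{-2\pi g}\mathsf f$ with $g\in\mathcal O$ replaces $\varphi$ by $\varphi+\re g$.

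Let $S_\infty$ be a nondegenerate quadratic form of index $q_\infty$ on $\R^r$. Let $S$ be a smooth real function on $\hZ:=Z\times\R^r$ which equals $S_\infty$ outside a compact set. Put
\[
\hA:=A'\oplus\C^r,\qquad \hF:=\cF\oplus\R^r,\qquad \nu:=\operatorname{rank}\hA ,
\]
so that $\dim\hZ=\nu+n$. Give the pullback of $\cE$ the metric with local weight $\Phi:=\varphi+S$. The section $d\Phi|_{\hF}$ of $\hF^*$ is globally defined. We assume that it vanishes transversally. Its zero set $Y$ is then a closed manifold of dimension $2n$.

In adapted coordinates, define a $2$-form on $Y$, and a Hermitian form on $\hA_y$ for $y\in Y$, by
\begin{equation}\label{eq:FH}
F_Y:=2\,d\im\Bigl(\frac{\partial\Phi}{\partial z}\cdot dz\Bigr)\Big|_Y,\qquad H_y(a,b):=\Hess_y\Phi(a,\overline b).
\end{equation}
Both are independent of the frame and of the coordinates, because $\partial\Phi/\partial x=0$ on $Y$ and $dz(a)=d\overline z(\overline b)=0$. We call $H_y$ the \emph{Levi form}. Let $Y_q$ be the set where it is nondegenerate of index $q$.

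\begin{theorem}\label{thm:analytic}
There are finite-dimensional complexes $C_k$, $k\ge1$, with the following properties.
\begin{enumerate}
\item $H^{q+q_\infty}(C_k)\cong H^q(Z,\cE^k)$.
\item $\dim C_k^q=\frac{k^n}{n!}\int_{Y_q}|F_Y^n|+o(k^n)$.
\item If the Levi form is nondegenerate on all of $Y$ and $Y_q=\emptyset$, then $H^q(C_k)=0$ for large $k$.
\end{enumerate}
\end{theorem}

\subsection{Localization of the heat kernel}\label{ss:local}
Give $\hA$ the sum of a Hermitian metric on $A'$ and the standard metric on $\C^r$. A real covector $\xi$ is determined by $\xi|_{\hA}$, so $|\xi|:=|\xi|_{\hA}|$ defines a Riemannian metric on $\hZ$. It is a complete product metric. In the unit frame $(\mathsf f/|\mathsf f|)^k$, the differential on $\bigwedge^\bullet\hA^*\otimes\cE^k$ is
\[
D_k=d_{\hA}+k\beta\wedge{},\qquad \beta:=2\pi\,d\Phi|_{\hA}.
\]
The operator $D_k+D_k^*$ and its square $\Box_k$ are essentially self-adjoint by completeness \cite{Che}. Let $K_k(t;x,x')$ be the kernel of $e^{-t\Box_k/k}$.

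\begin{lemma}\label{lem:bound}
If $Y=\emptyset$, then $\Box_k\ge k$ for large $k$. Otherwise, for each $t>0$,
\begin{equation}\label{eq:gauss}
|K_k(t;x,x')|\le Ck^{(\nu+n)/2}\exp\bigl(-ck\dist(x,x')^2-ck\dist(x,Y)^2\bigr).
\end{equation}
In both cases $\Box_k$ has compact resolvent.
\end{lemma}

\begin{proof}
Write $\beta=-\ii\alpha|_{\hA}+\eta$, where $\alpha$ is a real $1$-form and $\eta$ is orthogonal to $\ii T^*\hZ|_{\hA}$ for the real inner product. The map $\gamma\mapsto\re\gamma|_{\hF}$ identifies $\hA^*/\ii T^*\hZ|_{\hA}$ with $\hF^*$. Hence $\eta$ is globally defined and $|\eta|$ is comparable to the norm of $d\Phi|_{\hF}$. A change of frame adds $2\pi\,d\im g$ to $\alpha$, so $d-\ii\alpha$ is a unitary connection on $\cE$.

In a unit frame, $\Box_k$ is a quadratic polynomial in $k$. Its constant term is a symmetric operator of Laplace type, hence equals $\nabla^*\nabla+W_0$ for a unitary connection $\nabla$ on $\bigwedge^\bullet\hA^*$ and an endomorphism $W_0$. The coefficient of $k$ has order one and scalar symbol $2\re\langle\ii\xi,\beta\rangle=-2\langle\xi,\alpha\rangle$. The coefficient of $k^2$ is $|\alpha|^2+|\eta|^2$. Therefore
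\[
\Box_k=(\nabla-\ii k\alpha)^*(\nabla-\ii k\alpha)+k^2|\eta|^2+kW_1+W_0 .
\]
The endomorphisms $W_0,W_1$ are bounded, since $S=S_\infty$ at infinity. The function $|\eta|$ grows linearly at infinity. This gives the compactness of the resolvent and the assertion for $Y=\emptyset$. If $Y\ne\emptyset$, transversality gives $|\eta|\ge c\dist(\cdot,Y)$.

Let $p_s$ be the scalar heat kernel of $\hZ$, and put $s=t/k$. Semigroup domination \cite[Chapter VII]{Gun} bounds $|K_k(t;x,x')|$ by $e^{Ct}$ times the kernel of $e^{-s(\Delta+k^2|\eta|^2)}$. In particular,
\begin{equation}\label{eq:dom}
|K_k(t;x,x')|\le e^{Ct}p_{t/k}(x,x').
\end{equation}
In the Feynman--Kac formula for $e^{-s(\Delta+k^2|\eta|^2)}$, keep the potential only on the middle third of the time interval, and apply Jensen's inequality to the time average. This gives
\[
|K_k(t;x,x')|\le \frac{3e^{Ct}}{s}\int_{s/3}^{2s/3}\!\!\int_{\hZ}p_u(x,x'')\,e^{-tk|\eta(x'')|^2/3}\,p_{s-u}(x'',x')\,dx''\,du .
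\]
The Gaussian upper bound for $p_u$ and the triangle inequality yield \eqref{eq:gauss}.
\end{proof}

\subsection{The model operator}\label{ss:model}
Fix $y\in Y$ and adapted coordinates $v\in T_y\hZ$ centred at $y$. Since $d\Phi|_{\hF}$ vanishes at $y$, we may choose the frame so that $\Phi(y)=0$ and $d\Phi(y)=0$. Let $\Phi_y$ be the quadratic Taylor polynomial of $\Phi$. Choose an orthonormal basis $a_1,\dots,a_\nu$ of $\hA_y$ with $4\pi H_y(a_i,a_j)=\lambda_j\delta_{ij}$, and let $e^1,\dots,e^\nu$ be the dual basis. Regard the $a_j$ as constant vector fields, and set
\[
T_j:=a_j+2\pi(a_j\Phi_y),\qquad T_j^*=-\overline a_j+2\pi(\overline a_j\Phi_y).
\]
Then
\begin{equation}\label{eq:ccr}
[T_i,T_j]=0,\qquad [T_i,T_j^*]=\lambda_j\delta_{ij}.
\end{equation}
After the substitution $v\mapsto v/\sqrt k$, the coefficients of $k^{-1/2}D_k$ converge in $C^\infty_{\mathrm{loc}}$ to those of $\sum_je^j\wedge T_j$. The coefficients of $k^{-1}\Box_k$ therefore converge to those of the corresponding Laplacian $\Box_y$. By \eqref{eq:ccr}, it acts on the coefficient of $e^J$, $J\subset\{1,\dots,\nu\}$, by
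\begin{equation}\label{eq:model}
\sum_{j\notin J}T_j^*T_j+\sum_{j\in J}T_jT_j^* .
\end{equation}
Let $K_y(t;v,v')$ be the kernel of $e^{-t\Box_y}$, and let $N_y$ be the normal space of $Y$ at $y$. Put
\[
\tau_q(y,t):=\int_{N_y}\tr_{\bigwedge^q}K_y(t;v,v)\,dv .
\]

\begin{lemma}\label{lem:model}
The function $\tau_q(y,t)$ is nonincreasing in $t$. As $t\to\infty$, the density $\tau_q(y,t)\,dy$ on $Y$ tends to $|F_Y^n|/n!$ at points of $Y_q$, and to $0$ at all other points.
\end{lemma}

\begin{proof}
The Weyl symbol of $T_j$ is $\sigma_j(v,\xi)=\ii\xi(a_j)+2\pi(a_j\Phi_y)(v)$. Consider the real-linear map $\sigma=(\sigma_j)\colon T_y\hZ\oplus T_y^*\hZ\to\C^\nu$. If $\sigma(v,\xi)=0$, taking real parts along $\hF$ shows that $v\in T_yY$. Solving for $\xi$ gives
\[
\Sigma:=\ker\sigma=\Bigl\{(v,\xi): v\in T_yY,\ \xi=4\pi\im\bigl(\tfrac{\partial\Phi_y}{\partial z}(v)\cdot dz\bigr)\Bigr\}.
\]
By \eqref{eq:FH}, the form $d\xi\wedge dv$ restricts to $2\pi F_Y$ on $\Sigma\cong T_yY$. Counting dimensions, $\sigma$ maps $N_y\oplus T_y^*\hZ$ isomorphically onto $\C^\nu$. Let $\delta(y)$ be the absolute value of its Jacobian.

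By \eqref{eq:ccr}, the only nonzero Poisson brackets among the independent linear forms $\re\sigma_j,\im\sigma_j$ are $\{\re\sigma_j,\im\sigma_j\}=\pm\lambda_j/2$. In suitable linear symplectic coordinates, the operators $\frac12(T_j^*T_j+T_jT_j^*)$ thus act in separate variables. Each is a harmonic oscillator if $\lambda_j\ne0$ and multiplication by a sum of two squares if $\lambda_j=0$. In particular $e^{-t\Box_y}$ preserves the Schwartz space. By Mehler's formula, its Weyl symbol on the coefficient of $e^J$ is
\[
\prod_{j=1}^\nu\frac{e^{\mp t\lambda_j/2}}{\cosh(t\lambda_j/2)}\exp\Bigl(-\frac{2\tanh(t\lambda_j/2)}{\lambda_j}|\sigma_j|^2\Bigr),
\]
with the upper sign for $j\in J$. Factors with $\lambda_j=0$ are defined by continuity, here and below. Integrating over $N_y\oplus T^*_y\hZ$, we find
\[
\tau_q(y,t)=\frac{\pi^\nu}{(2\pi)^{\nu+n}\delta(y)}\sum_{|J|=q}\ \prod_{j\in J}\frac{\lambda_j}{e^{t\lambda_j}-1}\prod_{j\notin J}\frac{\lambda_j}{1-e^{-t\lambda_j}} .
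\]
Every factor is positive and decreasing in $t$. A summand has a nonzero limit only if $\lambda_j<0$ for all $j\in J$ and $\lambda_j>0$ for all $j\notin J$, and the limit is then $\prod_j|\lambda_j|$.

Suppose now that $y\in Y_q$. Then $\Sigma$ is a symplectic subspace. We compute the Liouville measure $dv\,d\xi$ first with the complement $N_y\oplus T_y^*\hZ$ of $\Sigma$, and then with its symplectic complement:
\[
\frac{dy\,d\sigma}{\delta(y)}=\frac{|(2\pi F_Y)^n|}{n!}\prod_{j=1}^\nu\frac2{|\lambda_j|}\;d\sigma .
\]
Substituting for $\delta(y)$ gives the stated limit.
\end{proof}

\begin{lemma}\label{lem:trace}
For each $t>0$, $\displaystyle\lim_{k\to\infty}k^{-n}\operatorname{Tr}\bigl(e^{-t\Box_k/k}|_{\bigwedge^q}\bigr)=\int_Y\tau_q(y,t)\,dy<\infty$.
\end{lemma}

\begin{proof}
Fix $y$. By \eqref{eq:dom}, the rescaled kernels $k^{-(\nu+n)/2}K_k(s;v/\sqrt k,v'/\sqrt k)$ are bounded by $Cs^{-(\nu+n)/2}e^{-c|v-v'|^2/s}$ for $0<s\le2t$. They solve the rescaled heat equation in each space variable. By interior parabolic estimates, every subsequence has a further subsequence converging locally uniformly for $s>0$. Since the bound is integrable near $s=0$, the limit is a fundamental solution of $\partial_s+\Box_y$ with the same bound. Testing it against $e^{-(t-s)\Box_y}f$, with $f$ in the Schwartz space, shows that it equals $K_y$ at time $t$. Hence the whole sequence converges to $K_y(t;v,v')$, locally uniformly.

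Now integrate $\tr_{\bigwedge^q}K_k(t;x,x)$ over $\hZ$. By \eqref{eq:gauss}, the complement of a tubular neighbourhood of $Y$ is negligible. Inside it, put $x=\exp_y(v/\sqrt k)$ with $v\in N_y$. Since $\dim N_y=\nu-n$, the powers of $k$ combine to $k^{(\nu+n)/2-(\nu-n)/2}=k^n$. The bound \eqref{eq:gauss} justifies dominated convergence.
\end{proof}

\subsection{The complex of small eigenvalues}\label{ss:proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
Let $\rho_k^q$ be $k^{-n}$ times the counting measure of the eigenvalues of $\Box_k/k$ in degree $q$. Suppose that $Y\neq\emptyset$. By Lemma~\ref{lem:trace}, the Laplace transforms of the $\rho_k^q$ converge for all $t>0$. The continuity theorem for Laplace transforms gives a measure $\rho^q$ such that $\rho^q_k([0,\epsilon])\to\rho^q([0,\epsilon])$ for all but countably many $\epsilon>0$. By Lemma~\ref{lem:model},
\[
\rho^q(\{0\})=\lim_{t\to\infty}\int_Y\tau_q(y,t)\,dy=\frac1{n!}\int_{Y_q}|F_Y^n| .
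\]
Choose $\epsilon_k\to0$ so slowly that $\rho_k^q([0,\epsilon_k])\to\rho^q(\{0\})$ for all $q$. If $Y=\emptyset$, take $\epsilon_k=0$. Let $C_k$ be the sum of the eigenspaces of $\Box_k$ with eigenvalue at most $k\epsilon_k$, with the differential $D_k$. Then (2) holds.

The eigenspaces with nonzero eigenvalue are acyclic, so $H^*(C_k)=\ker\Box_k$. By completeness and compactness of the resolvent, this is the cohomology of the complex of forms $u$ such that $u$ and $D_ku$ are square integrable. That complex does not change if $S$ is replaced by $S_\infty$, because the two metrics on $\cE^k$ have bounded ratio. For $S_\infty$, the operator $\Box_k$ is the sum of the Laplacian on $Z$ and the Witten Laplacian of $2\pi kS_\infty$ on $\R^r$. The kernel of the latter is a line in degree $q_\infty$. This proves (1).

For (3), we may assume $Y\ne\emptyset$. Suppose that there are nonzero harmonic $q$-forms $u_k$ for infinitely many $k$. We have $u_k=e^{-\Box_k/k}u_k$, so $u_k$ is bounded by \eqref{eq:gauss}. Normalize $\sup|u_k|=1$. Then \eqref{eq:gauss} gives $|u_k|\le Ce^{-ck\dist(\cdot,Y)^2}$, so the supremum is attained within $Ck^{-1/2}$ of some $y_k\in Y$. Pass to a subsequence with $y_k\to y$, and rescale at $y_k$. Interior elliptic estimates give in the limit a bounded $q$-form $u\ne0$ with $\Box_yu=0$. For $f$ in the Schwartz space, $\langle u,e^{-t\Box_y}f\rangle$ is then independent of $t$. But all $\lambda_j$ are nonzero and $\ind H_y\ne q$. So for $|J|=q$ the operator \eqref{eq:model} is a sum of harmonic oscillators and a constant, with positive lowest eigenvalue. Thus $e^{-t\Box_y}f\to0$ in the Schwartz topology, and $u=0$, a contradiction.
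\end{proof}

\section{Main results: cotangent bundles and tori}\label{s:main}

Subsection~\ref{ss:lifts} defines coisotropic lifts. Subsection~\ref{ss:gf} translates the data of Theorem~\ref{thm:analytic} into symplectic terms. The two main theorems follow in Subsections~\ref{ss:floer} and~\ref{ss:tori}.

\subsection{Coisotropic lifts}\label{ss:lifts}
Let $(Z,A',\cE)$ be as in Subsection~\ref{ss:setting}, with $Z$ embedded in a closed manifold $Q$ of dimension $N$. Put
\[
M:=\{\xi\in T^*Q|_Z:(\xi+d\varphi)|_\cF=0\}.
\]
This is independent of the frame and has dimension $N+2n$. Define local functions $\zeta\colon M\to\C^n$ and a local $1$-form $\Theta$ by
\begin{equation}\label{eq:zeta}
\xi|_{TZ}+d\varphi=\re(\zeta\cdot dz),\qquad \Theta:=-\ii\zeta\cdot dz .
\end{equation}
A change of frame adds $-\ii dg$ to $\Theta$ and multiplies $\mathsf f/|\mathsf f|$ by $e^{-2\pi\ii\im g}$. So $d-2\pi\ii\re\Theta$ defines a unitary connection on the pullback of $\cE$. Since $\im\Theta=-\lambda_{\mathrm{can}}-d\varphi$, we have
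\begin{equation}\label{eq:Omega}
\Omega=d\Theta=\ii dz\wedge d\zeta .
\end{equation}
The kernel of $\omega|_M$ has rank $N-2n$, so $M$ is coisotropic, and \eqref{eq:Omega} shows that we obtain a brane $\cB$. We call it the \emph{coisotropic lift} of $(Z,A',\cE)$. The case $\cF=0$ appears in \cite{LXY}, and the case $Z=Q$ with $\cE$ trivial in \cite{ACMV}.

Extend adapted coordinates on $Z$ to coordinates on $Q$, and write tangent vectors of $T^*Q$ as pairs $(a,p)$. The equations $dz=d\zeta=0$ give, at $\xi\in M$,
\begin{equation}\label{eq:A}
A_\xi=\{(a,p): a\in A',\ p(\overline b)=H_\xi(a,b)\text{ for all }b\in A'\},\qquad H_\xi(a,b)=-\Hess\varphi(a,\overline b).
\end{equation}
Fix a Riemannian metric $G$ on $Q$. From now on we split $T(T^*Q)$ by the Levi-Civita connection. Then \eqref{eq:A} keeps its form, and $H_\xi$ changes by a real symmetric form $\Gamma_\xi$ built from the Christoffel symbols. Orthonormal frames of $Q$ define a grading of $T^*Q$, and we give the zero section the phase $0$.

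The subspace $A_\xi$ is the limit, as $R\to+\infty$, of the graphs of $H_\xi\oplus(-R)$ on $A'\oplus A'^\perp$. We grade $\cB$ by the limit of their phases, which is $\theta(H_\xi)-\frac12(N-\operatorname{rank}A')$.

\subsection{Generating functions}\label{ss:gf}
Let $S(x,w)$ be a function on $Q\times\R^r$ which equals a nondegenerate quadratic form $S_\infty(w)$ outside a compact set. It is a \emph{generating function} of $L\subset T^*Q$ if $\partial_wS$ vanishes transversally and $(x,w)\mapsto\partial_xS$ maps $\{\partial_wS=0\}$ diffeomorphically onto $L$. We use Sikorav's existence theorem \cite{Sik} in its parametric form \cite{The}: if $\phi_t$, $0\le t\le1$, is a Hamiltonian isotopy of $T^*Q$, then the Lagrangians $\phi_t(Q)$ have generating functions $S_t$ depending smoothly on $t$. Let $L=\phi_1(Q)$, graded through the isotopy, and let $S=S_1$. We apply Section~\ref{s:analysis} to the restriction of $S$ to $\hZ$.

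\begin{lemma}\label{lem:Y}
If $L$ is transverse to $M$, then $d\Phi|_{\hF}$ vanishes transversally, and $\partial_xS$ identifies $(Y,F_Y)$ with $(L\cap M,F)$.
\end{lemma}

\begin{proof}
Inside $Q\times\R^r$, the set corresponding to $L\cap M$ is cut out by $\partial_wS=0$, the equations of $Z$, and $(\partial_xS+d\varphi)|_\cF=0$. These are the equations of $Y$. Both transversality conditions say that their differentials are independent. On $Y$, \eqref{eq:zeta} gives $\zeta=2\,\partial\Phi/\partial z$, and so $F=d\re\Theta=F_Y$.
\end{proof}

\begin{lemma}\label{lem:index}
Under this identification, $(L\cap M)_q=Y_{q+q_\infty}$.
\end{lemma}

\begin{proof}
Let $S''$ be the covariant Hessian of $S$ at a point of $\{\partial_wS=0\}$, with blocks $S_{xx},S_{xw},S_{wx},S_{ww}$. The tangent space of $L$ is
\[
\ell=\{(a,S_{xx}a+S_{xw}w): S_{wx}a+S_{ww}w=0\}.
\]

\textbf{Step 1:} We compute the grading of $L$. Extend $G$ by zero on $\R^r$. A vector in the kernel of $G+\ii S''$ lies in $\C^r$ and is killed by $S''$, so it vanishes, because $\partial_wS$ vanishes transversally. The eigenvalues of $G+\ii S''$ are therefore nonzero, and they have nonnegative real part. Let $\arg\det$ denote the sum of their arguments in $[-\frac\pi2,\frac\pi2]$, and put
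\[
\theta_S:=\tfrac1\pi\arg\det(G+\ii S'')-\tfrac r2+q_\infty .
\]
This is continuous in $S''$. If $S_{ww}$ is invertible, then $\ell$ is the graph of $P=S_{xx}-S_{xw}S_{ww}^{-1}S_{wx}$. Deforming $S_{xw}$ to $0$ with $P$ and $S_{ww}$ fixed does not change the determinant. Hence
\begin{equation}\label{eq:thetaS}
\theta_S=\theta(P)-\ind S_{ww}+q_\infty .
\end{equation}
Such matrices $S''$ are dense, so $\theta_S$ is always a phase of $\ell$. It depends continuously on $t$ in the family $S_t$. For $t=0$, each function $S_0(x,\cdot)$ has a single critical point, which is nondegenerate. Its index is $q_\infty$ by Morse theory, so $\theta_{S_0}=0$. Thus $\theta_S$ is the grading of $L$.

\textbf{Step 2:} We compare the indices. Let $y\in Y$ correspond to $\xi\in L\cap M$. The term $\Gamma_\xi$ occurs in both $S_{xx}$ and $H_\xi$. So the Levi form $H_y$ is the restriction of $S''-H_\xi$ to $A'\oplus\C^r$. By \eqref{eq:A}, its kernel is isomorphic to $\ell_\C\cap A_\xi$. By Lemma~\ref{lem:regular}, $H_y$ is nondegenerate exactly when $F|_{L\cap M}$ is nondegenerate at $\xi$.

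Assume this. The required identity $\mu(\ell_\C,A_\xi)=\ind H_y-q_\infty$ concerns only the matrices $S''$ and $H_\xi$, and both sides are locally constant in them. So we may assume that $S_{ww}$ is invertible. Put $H=H_\xi\oplus(-R)$ with $R$ large. Replacing $A_\xi$ by the graph of $H$ does not change $\mu$, and $\ind(S''-H)=\ind H_y$. Lemma~\ref{lem:graphs} and \eqref{eq:thetaS} now give
\[
\mu(\ell_\C,A_\xi)=\ind(P-H)+\ind S_{ww}-q_\infty=\ind(S''-H)-q_\infty.\qedhere
\]
\end{proof}

\subsection{The Floer complex}\label{ss:floer}

\begin{theorem}\label{thm:cot}
Let $\cB$ be the coisotropic lift of $(Z,A',\cE)$, and let $L$ be Hamiltonian isotopic to the zero section and transverse to $M$. There are finite-dimensional complexes $CF_k(L,\cB)$ with the following properties.
\begin{enumerate}
\item $H^q(CF_k(L,\cB))\cong H^q(Z,\cE^k)$.
\item $\dim CF^q_k(L,\cB)=k^nm_q(L,\cB)+o(k^n)$.
\item $m(L,\cB)\succeq b$ for every limit point $b$ of the bounded sequence $\bigl(k^{-n}\dim H^q(Z,\cE^k)\bigr)_q$.
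\item If $F|_{L\cap M}$ is symplectic and has no point of index $q$, then $H^q(Z,\cE^k)=0$ for large $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Y}, Theorem~\ref{thm:analytic} applies. Set $CF^q_k(L,\cB):=C_k^{q+q_\infty}$. Then (1), (2) and (4) follow from Lemmas~\ref{lem:Y} and~\ref{lem:index}. For any finite-dimensional complex $(C,d)$,
\begin{equation}\label{eq:algebra}
\sum_{j\le q}(-1)^{q-j}\bigl(\dim C^j-\dim H^j(C)\bigr)=\operatorname{rank}(d\colon C^q\to C^{q+1})\ge0 .
\end{equation}
This gives (3), and also the inequality in Theorem~\ref{thm:A}.
\end{proof}

\subsection{Linear branes on tori}\label{ss:tori}
Let $X=V/\Gamma$ be a torus with a constant symplectic form and a constant grading. A brane is \emph{linear} if $M$ is a translate of a subtorus and $F$ is constant.

\begin{theorem}\label{thm:tori}
Let $\cB$ be a linear brane and $L$ a linear Lagrangian such that $F$ is nondegenerate on the intersection of their tangent spaces. Grade them so that $L\cap M$ has index $0$. Let $\phi_t$ be a Hamiltonian isotopy such that $\phi_1(L)$ is transverse to $M$. Then $m(\phi_1(L),\cB)\succeq m(L,\cB)$.
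\end{theorem}

\begin{proof}
We show that $\cB$ becomes a coisotropic lift on a covering of $X$. Let $\ell,\mathfrak m\subset V$ be the tangent spaces of $L$ and $M$. The quotient $W=\mathfrak m/\mathfrak m^{\perp_\omega}$ has real dimension $4n$. It carries a complex structure $I$ for which $\Omega$ is complex bilinear. The space $W_0=\ell\cap\mathfrak m$ embeds in $W$, has dimension $2n$, and $\Omega|_{W_0}=F$ is real and nondegenerate. Hence $W=W_0\oplus IW_0$.

Choose a complex structure $j$ on $W_0$ compatible with $F$. Let $\Pi\subset\mathfrak m$ be the preimage of $\{Iw-jw:w\in W_0\}$. For $w,w'\in W_0$,
\[
\Omega(Iw-jw,w')=\ii F(w,w')-F(jw,w'),
\]
which is complex linear in $w'$ with respect to $j$. It follows that $\Omega|_\Pi=0$. So $\Pi$ is a Lagrangian complement of $\ell$ in $V$, and $\mathfrak m=W_0\oplus\Pi$.

The pairing $\omega$ identifies $\Pi$ with $\ell^*$, and the covering $V/(\Gamma\cap\ell)\cong L\times\Pi$ of $X$ with $T^*L$. The preimage of $M$ is invariant under $\Pi$, so it equals $T^*L|_Z$ with $Z=L\cap M$. With the complex structure $j$, $Z$ is a finite union of complex tori. The line bundle of $\cB$ restricts to a positive holomorphic line bundle $\cE$ on $Z$.

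Let $\Omega'$ be the form \eqref{eq:Omega} of the coisotropic lift of $(Z,\cE)$. The forms $\Omega$ and $\Omega'$ have the same imaginary part. Both vanish on $\Pi$ and both restrict to $F$ on $Z$. For $u\in\Pi$, both $\Omega(u,\cdot)$ and $\Omega'(u,\cdot)$ are $j$-linear on $W_0$, hence determined by their imaginary parts. So $\Omega-\Omega'$ is closed and horizontal, and it vanishes on the zero section. Therefore $\Omega=\Omega'$. The gradings agree as well, since both are constant and give $Z$ the index $0$.

The isotopy $\phi_t$ lifts to a Hamiltonian isotopy $\widetilde\phi_t$ of $T^*L$, which we may cut off far from the zero section. The covering map identifies $\widetilde\phi_1(L)\cap T^*L|_Z$ with $\phi_1(L)\cap M$, preserving $F$ and the index. Finally, $H^q(Z,\cE^k)=0$ for $q>0$, and $\dim H^0(Z,\cE^k)=k^n\int_ZF^n/n!=k^nm_0(L,\cB)$. Now apply Theorem~\ref{thm:cot}(3).
\end{proof}

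\begin{remark}
The theorem also covers pairs of coisotropic branes. Let $\cB_0,\cB_1$ be linear, with $F_1-F_0$ nondegenerate on the intersection of their tangent spaces. Apply it to the diagonal in $(X\times X,(-\omega)\oplus\omega)$ and to the brane $(M_0\times M_1,(-F_0)\oplus F_1)$. One obtains Morse inequalities for $\phi(M_0)\cap M_1$ with the form $F_1-\phi_*F_0$.
\end{remark}

\section{Space-filling branes and the Fukaya category of a K3 surface}\label{s:K3}

In this section $\cB$ is a space-filling brane, with line bundle $\cE$, on a symplectic manifold $(X,\omega)$ diffeomorphic to a K3 surface or to $\mathbb T^4$. Thus $n=1$, and we write $L_q$ for $(L\cap X)_q$. Generating functions are not available. Instead, we find a large family of Lagrangians in Subsection~\ref{ss:HK}, show in Subsection~\ref{ss:random} that some of them imitate $\cB$, and pass to the limit in Subsection~\ref{ss:limit}.

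\subsection{Hyperk\"ahler rotation}\label{ss:HK}
The complex surface $(X,\Omega)$ has even first Betti number, so it is K\"ahler. By Yau's theorem, $F$ and $\omega$ are two of the three K\"ahler forms of a hyperk\"ahler metric. Let $J$ be the complex structure with K\"ahler form $F$. Then $\cE$ is a positive holomorphic line bundle on $(X,J)$. In any frame of the $SU(2)$-structure,
\[
\omega=da_1\wedge dp_1+da_2\wedge dp_2,\qquad F=da_1\wedge da_2-dp_1\wedge dp_2,
\]
and $a_1+\ii a_2$, $p_1-\ii p_2$ are $J$-linear coordinates. Since $\Omega=(da_1-\ii dp_2)\wedge(da_2+\ii dp_1)$, the subspace $A$ is the graph of a Hermitian matrix with eigenvalues $\pm1$. So these frames define the grading of $X$ determined by $\cB$.

\begin{lemma}\label{lem:degree}
Every smooth $J$-holomorphic curve $\Sigma\subset X$ is Lagrangian and is graded by the constant phase $0$. Let $L$ be a graded Lagrangian which meets $\Sigma$ transversally at $x\in L_q$. Suppose that the intersection is positive when $T_xL$ is oriented by $F$. Then $\mu(T_{\C,x}L,T_{\C,x}\Sigma)=q$.
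\end{lemma}

\begin{proof}
The group $SU(2)$ acts transitively on $J$-complex lines, so we may assume $T_x\Sigma=\{a=0\}$. This plane is Lagrangian and has $U=-1$, so $\det U=1$. The plane $T_xL$ is the graph of a symmetric matrix $P$, and $F$ restricts to $(1-\det P)\,da_1\wedge da_2$ on it. Positivity means $\det P<1$. The graphs of $tP$, $0\le t\le1$, are therefore transverse to both $A_x$ and $T_x\Sigma$, and we may assume $P=0$. If its phase is $j$, then both indices equal $1-j$.
\end{proof}

\subsection{Curves with few intersection points}\label{ss:random}
For $\Sigma$ transverse to $L$, let $n_q(L,\Sigma)$ be the number of intersection points of index $q$.

\begin{proposition}\label{prop:curves}
Let $L^1,\dots,L^r$ be pairwise transverse graded Lagrangians, and let $\epsilon>0$. For large $k$ there are finitely many smooth curves $\Sigma_\alpha\in|\cE^k|$, transverse to all $L^i$, and weights $t_\alpha\ge0$ with sum $1$, such that
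\[
\sum_q\Bigl|\frac1k\sum_\alpha t_\alpha\,n_q(L^i,\Sigma_\alpha)-m_q(L^i,\cB)\Bigr|<\epsilon\qquad\text{for all }i .
\]
\end{proposition}

\begin{proof}
Fix $0<\delta<1$. Let $L$ be the disjoint union of the $L^i$. For $y\in L$, let $\gamma=\gamma(y)\in[0,1]$ be the ratio of $|F|$ to the area density on $T_yL$.

\textbf{Step 1:} We construct a peak section at each $y\in L$. Choose $J$-holomorphic coordinates $z_1,z_2$, centred and unitary at $y$, in which
\[
T_yL=\{(a\zeta,b\overline\zeta):\zeta\in\C\},\qquad a\ge b\ge0,\quad a^2+b^2=1,\quad a^2-b^2=\gamma .
\]
Choose a holomorphic frame $\mathsf f$ of $\cE$ with $|\mathsf f|=\exp(-\frac\pi2|z|^2+O(|z|^3))$. These choices can be made measurably in $y$ with uniform bounds. The local section
\[
\exp\bigl(k\pi(1-\delta)\tfrac ba z_1z_2\bigr)\,\mathsf f^k
\]
has norm at most $e^{-ck|z|^2}$ on a ball of fixed radius. Multiply it by a cutoff function. H\"ormander's $L^2$ estimate and elliptic regularity correct the result to a holomorphic section $\psi_{k,y}$, with an error that is $O(e^{-ck})$ in $C^1$. Thus
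\begin{equation}\label{eq:peak}
|\psi_{k,y}|+k^{-1/2}|\nabla\psi_{k,y}|\le Ce^{-ck\dist(\cdot,y)^2}.
\end{equation}
Restrict to $L$, use the unit frame, and rescale by $\sqrt k$. Uniformly in $y$, the section and the connection converge on compact subsets of $T_yL$ to
\[
\psi=e^{-\pi\beta|\zeta|^2/2},\qquad \nabla_\zeta=\partial_\zeta-\tfrac{\pi\gamma}2\overline\zeta,\qquad \nabla_{\overline\zeta}=\partial_{\overline\zeta}+\tfrac{\pi\gamma}2\zeta,\qquad\text{where }\beta:=\gamma+\delta(1-\gamma).
\]
The convergence of the section is in $C^1$. The functions $\psi$, $\nabla_\zeta\psi=-\frac\pi2(\beta+\gamma)\overline\zeta\psi$ and $\nabla_{\overline\zeta}\psi=-\frac\pi2(\beta-\gamma)\zeta\psi$ are orthogonal in $L^2(\C)$, and
\begin{equation}\label{eq:gram}
\frac{\|\nabla_\zeta\psi\|^2}{\pi\|\psi\|^2}=\frac{(\beta+\gamma)^2}{4\beta},\qquad \frac{\|\nabla_{\overline\zeta}\psi\|^2}{\pi\|\psi\|^2}=\frac{(\beta-\gamma)^2}{4\beta}.
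\end{equation}

\textbf{Step 2:} We superpose these sections at random. Let $s$ be the centred complex Gaussian element of $H^0(X,\cE^k)$ with covariance
\[
k\int_L\psi_{k,y}\otimes\overline{\psi_{k,y}}\,dy+e^{-k}\operatorname{Id},
\]
where $\operatorname{Id}$ refers to the $L^2$ product. The last term is negligible for $1$-jets, and it makes the distribution nondegenerate. By the theorems of Bertini and Sard, $\Sigma=\{s=0\}$ is almost surely smooth and transverse to $L$. By Step 1, $\mathbb E|s(x)|^2\ge c$ and $\mathbb E|\nabla s(x)|^2\le Ck$ for all $x\in L$. Suppose that $x$ lies on only one $L^i$, which excludes finitely many points. Rescale the variable $y$ around $x$ and use \eqref{eq:peak}. The covariance matrix of $(s,k^{-1/2}\nabla_\zeta s,k^{-1/2}\nabla_{\overline\zeta}s)(x)$ then converges to the Gram matrix of $(\psi,\nabla_\zeta\psi,\nabla_{\overline\zeta}\psi)$.

\textbf{Step 3:} We count zeros. At a zero, the Jacobian of $s|_L$ is $\mathcal J=|\nabla_\zeta s|^2-|\nabla_{\overline\zeta}s|^2$. By the Kac--Rice formula \cite[Chapter 6]{AW}, the expected density of zeros of $s|_L$ is
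\[
\frac{\mathbb E\bigl(|\mathcal J(x)|\ \big|\ s(x)=0\bigr)}{\pi\,\mathbb E|s(x)|^2}.
\]
Where $\gamma>0$, orient $L$ by $F$. The same formula with $\mathcal J$ in place of $|\mathcal J|$ then counts zeros with sign. Both densities are $O(k)$, uniformly. By \eqref{eq:gram}, the signed density divided by $k$ tends to $\gamma$ almost everywhere. The unsigned density divided by $k$ has upper limit at most
\[
\frac{\beta^2+\gamma^2}{2\beta}\le\beta\le\gamma+\delta .
\]
By Lemma~\ref{lem:degree}, $n_q(L^i,\Sigma)$ is at least the signed number of zeros in $L^i_q$. Dominated convergence gives
\[
\tfrac1k\,\mathbb E\,n_q(L^i,\Sigma)\ge m_q(L^i,\cB)-o(1),\qquad
\tfrac1k\sum_q\mathbb E\,n_q(L^i,\Sigma)\le\sum_qm_q(L^i,\cB)+\delta\operatorname{Area}(L^i)+o(1).
\]
Only a fixed finite set of indices $q$ occurs. So for small $\delta$ and large $k$, the expectations satisfy the required inequality. Finally, the mean of a random vector in a finite-dimensional space is a convex combination of finitely many of its values.
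\end{proof}

\subsection{The Betti numbers of the brane}\label{ss:limit}
We use the Fukaya category of strictly unobstructed branes over the Novikov field \cite[Section 8]{Sei2}, \cite[Section 5]{SS}, \cite{AS}. An object is a graded Lagrangian with a spin structure and a compatible almost complex structure for which it bounds no holomorphic disc and meets no holomorphic sphere. We need three standard facts.
\begin{itemize}
\item In dimension four, every graded Lagrangian underlies an object \cite[Lemma 8.4]{Sei2}.
\item A Hamiltonian isotopy carries an object, with all its structure, to an isomorphic object.
\item If $L$ and $\Sigma$ are transverse, then $HF^*(L,\Sigma)$ is the cohomology of a complex with $n_q(L,\Sigma)$ generators in degree $q$.
\end{itemize}

\begin{theorem}\label{thm:K3}
There are functions $b_q\ge0$, $q\in\mathbb Z$, on isomorphism classes of objects of the derived Fukaya category of $(X,\omega)$ with the following properties.
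\begin{enumerate}
\item Each $b_q$ is additive on direct sums, and $b_q(\mathbf L[1])=b_{q-1}(\mathbf L)$. For every exact triangle $\mathbf L'\to\mathbf L\to\mathbf L''\to\mathbf L'[1]$, one has $b_q(\mathbf L)\le b_q(\mathbf L')+b_q(\mathbf L'')$.
\item If $\mathbf L$ is isomorphic to an object with underlying graded Lagrangian $L$, then $m(L,\cB)\succeq b(\mathbf L)$.
\end{enumerate}
In particular, if $L$ is connected and $F|_L$ is symplectic, then $m(\phi_1(L),\cB)\succeq m(L,\cB)$ for every Hamiltonian isotopy $\phi_t$.
\end{theorem}

\begin{proof}
Consider the directed set of pairs $\kappa=(\mathcal S,\epsilon)$, where $\mathcal S$ is a finite set of graded Lagrangians and $\epsilon>0$. The Morse numbers are continuous in the $C^1$ topology, because the integrand $|F|$ vanishes wherever the index jumps. So a small Hamiltonian perturbation of each member of $\mathcal S$ makes the members pairwise transverse and changes their Morse numbers and phases by less than $\epsilon$. Apply Proposition~\ref{prop:curves} to the perturbed Lagrangians, and make each $\Sigma_\alpha$ into an object. For every object $\mathbf L$, put
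\[
b_q^\kappa(\mathbf L):=\frac1k\sum_\alpha t_\alpha\dim HF^q(\mathbf L,\Sigma_\alpha).
\]
These functions satisfy (1), by the long exact sequence.

Suppose that $\mathbf L$ has underlying Lagrangian $L\in\mathcal S$, with perturbation $L'$. Put $n_q^\kappa=\frac1k\sum_\alpha t_\alpha n_q(L',\Sigma_\alpha)$. Then $n^\kappa\succeq b^\kappa(\mathbf L)$ by \eqref{eq:algebra}. The sequences $n^\kappa$ are supported in a fixed finite set and converge to $m(L,\cB)$. In particular, $b_q^\kappa(\mathbf L)$ is eventually bounded. By (1), the same is true for every object of the derived category. Define $b_q$ as the limit of $b_q^\kappa$ along an ultrafilter that contains all tails of the directed set. Both (1) and (2) pass to the limit.

If $L$ is connected and $F|_L$ is symplectic, then $m(L,\cB)$ is concentrated in one degree. In that case $m(L,\cB)\succeq b(\mathbf L)$ forces $b(\mathbf L)=m(L,\cB)$, which gives the last assertion.
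\end{proof}

\section{Examples}\label{s:examples}

In both examples the algebraic intersection number of the brane with the zero section vanishes, and a smooth isotopy removes the whole Morse integral. Theorem~\ref{thm:cot} shows that no Hamiltonian isotopy can do this.

\subsection{Example I: a space-filling brane}
Let $Z=Q$ be the blow-up of $\mathbb P^2$ at a point, with line class $H$ and exceptional curve $E$, and let $\cE=\mathcal O(H+E)$. Then $M=T^*Q$ and $\int_QF^2=0$. We have $\dim H^0(Z,\cE^k)=k^2/2+O(k)$ and $H^2(Z,\cE^k)=0$. By Riemann--Roch, $\dim H^1(Z,\cE^k)=k^2/2+O(k)$. So every Hamiltonian image $L$ of the zero section satisfies
\[
m_0(L,\cB)\ge\tfrac12,\qquad m_1(L,\cB)\ge\tfrac12,\qquad\text{and hence}\quad\int_L|F^2|\ge2 .
\]
On the graph of a real $1$-form $\xi$, the form $F$ equals $F|_Q+2\,d\im\xi^{1,0}$. Every closed form in the class $H+E$ arises in this way. A diffeomorphism of $Q$ carries $H+E$ to $H-E$, which is pulled back from $\mathbb P^1$. Therefore $T^*Q$ has a smooth section on which $F^2$ vanishes identically.

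\subsection{Example II: a foliation with dense leaves}
Let $B$ be the connected sum of two copies of $\mathbb S^1\times\mathbb S^2$. Choose a representation of its free fundamental group in $SU(2)$ with dense image. Let $Z=Q$ be the associated flat $\mathbb P^1$-bundle, with the horizontal foliation $\cF$, and let $\cE$ be the fibrewise $\mathcal O(1)$. Every leaf is dense, and $M$ has dimension $7$ in the $10$-manifold $T^*Q$. The Leray spectral sequence gives $H^q(Z,\cE^k)\cong H^q(B,\operatorname{Sym}^k\C^2)$. For $k\ge1$ there are no invariant vectors, so this has dimension $k+1$ for $q=1$, and by Poincar\'e duality also for $q=2$.

Hence every Hamiltonian image of the zero section meets $M$. If the intersection is transverse, its parts of index $1$ and of index $2$ each have $F$-area at least $1$. On the other hand, $B$ is parallelizable, so $\cF^*$ has a nowhere vanishing section. The zero section can therefore be moved off $M$ by a smooth isotopy.

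\end{document}
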